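\documentclass[a4paper,leqno,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}

\title[Least energy nodal solutions in the disc]{On the oddness of the least energy nodal solutions to the Lane--Emden problem in the disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the sign-changing solutions of least energy to the Lane--Emden problem in the disc, with Dirichlet boundary conditions. We prove that, for every exponent $p>1$, they are odd with respect to a diameter. The even part of a solution solves a linear problem, and we bound the number of its nodal zones by the Morse index when $p>2$, and by an isoperimetric estimate when $p\le 2$. Then we show that the only remaining configuration is ruled out by the Pohozaev identity. As a consequence the least energy nodal solution is unique and nondegenerate, up to rotations.
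\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the Lane--Emden problem
\begin{equation}\label{LE}
\left\{\begin{array}{ll}
-\Delta u=|u|^{p-1}u \qquad & \text{ in } B,\\
u=0 & \text{ on } \partial B,
\end{array}\right.
\end{equation}
where $B$ is the unit disc of $\R^2$ and $p>1$.

Among the sign-changing solutions to \eqref{LE} there is one of minimal energy, see \cite{CCN}, \cite{BW}. Any such solution is called a {\it least energy nodal solution}. It has two nodal zones and Morse index $2$ by \cite{BW}, and it is not radial by \cite{AP}. By \cite{BWW} it is even with respect to a diameter and monotone in the polar angle on each side of it. All these properties are shared by the second eigenfunctions of the Laplacian, which have one more symmetry: they are odd with respect to the orthogonal diameter. Since those works it has been an open question whether least energy nodal solutions are odd too, that is, whether their nodal line is a diameter.

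So far the question has been approached at the two ends of the range of $p$. Oddness and uniqueness up to rotations have been proved in \cite{BBGvS} for $p$ in an unspecified right neighborhood of $1$. The behaviour of low energy nodal solutions as $p\to\infty$ is described in \cite{GGP}, and the recent preprint \cite{CLZ} deals with the symmetry and the uniqueness of such low energy solutions in the disc. To our knowledge the answer was not known for any given exponent, not even for $p=3$. It does not follow from the invariances of the problem alone: for the Poincar\'e--Sobolev quotient among functions of zero average in the disc, the extremals are odd when the exponent is near the linear one and are not odd when it is large, see \cite{GW}.

Here we give a complete answer in the plane.

\begin{theorem}\label{teo:odd}
Let $p>1$ and let $u$ be a least energy nodal solution to \eqref{LE}. Then, up to a rotation,
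\[
u(-x,y)=-u(x,y)\quad\text{ in } B, \qquad u>0\quad \text{ in } H:=B\cap\{x>0\},
\]
and the restriction of $u$ to $H$ is a least energy positive solution in the half disc.
\end{theorem}

Our argument has points in common with the method used by Amadori in \cite{Ama} for the H\'enon problem with $p$ close to $1$, which develops ideas from \cite{GI}. There the symmetry of a least energy nodal solution is decided by comparing its Morse index, which is $2$, with the number of negative directions available among the functions invariant under a dihedral group. Moreover two solutions are shown to coincide by inspecting the linear problem solved by their difference. Here we compare $u$ and $v(x,y)=-u(-x,y)$. The difference $w=u-v$ is even in both variables, so it is $2$-invariant in the terminology of \cite{Ama}, and it solves
\[
-\Delta w=c\,w \ \text{ in } B, \qquad w=0 \ \text{ on }\partial B.
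\]
In the limit $p\to1$ the coefficient $c$ becomes the second eigenvalue of the disc. The ordering of the zeros of the Bessel functions shows that it has no $2$-invariant eigenfunctions, so $w$ has to vanish.

When $p$ is fixed $c$ is not known, and we replace the computation of the eigenvalues by a count of nodal zones: $w$ has at most two of them in a quarter of the disc. For $p>2$ this comes from the Morse index, through the convexity of $|s|^{p-1}$ as in \cite{PW}. For $p\le2$ we use instead an estimate in the spirit of Pleijel's theorem \cite{Ple}. It exploits the fact that the problem is not far from linear, and it is just strong enough to reach $p=2$.

It remains to exclude that $w$ has exactly two nodal zones in the quarter. By sliding $v$ along rotations (see \cite{BN} for the method) we prove that in this case one nodal zone of $u$ is contained in a half disc and the other one is star-shaped. By minimality the first one carries at least half of the energy, while the Pohozaev identity says that it carries less than half. The use of the boundary identities generated by translations and dilations goes back to \cite{Lin} and \cite{DGP}, where positive solutions are considered.

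A linear version of the same argument leads to our second result.

\begin{theorem}\label{teo:nondeg}
For every $p>1$ the least energy nodal solution $u$ to \eqref{LE} is unique up to rotations. Moreover every solution to
\begin{equation}\label{linearized}
-\Delta\varphi=p|u|^{p-1}\varphi \ \text{ in } B,\qquad \varphi=0 \ \text{ on }\partial B
\end{equation}
is a multiple of the angular derivative $u_\theta$.
\end{theorem}

The uniqueness is obtained by combining Theorem \ref{teo:odd} with the uniqueness of the positive solution in a bounded convex planar domain. The latter has been proved for least energy solutions in \cite{Lin}, and recently for all positive solutions in \cite{CLPZZ} (smooth domains) and \cite{BCDT} (no regularity assumption). These results are not used anywhere else in the paper.

Our proof is two-dimensional and needs the translation invariance of the equation. It does not cover the ball of dimension $N\ge3$, nor the H\'enon weight.

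Section \ref{S:prel} collects some known facts and three lemmas. Theorem \ref{teo:odd} is proved in Section \ref{S:odd}, and Theorem \ref{teo:nondeg} in Section \ref{S:nondeg}.

\section{Preliminary remarks}\label{S:prel}

We write
\[
q=p+1,\qquad k=\frac{2}{p-1},\qquad \gamma=k+1=\frac{q}{q-2},\qquad f(s)=|s|^{p-1}s,\qquad F(s)=\frac{|s|^q}{q}.
\]
We use both the standard coordinates $(x,y)$ and the polar ones $(r,\theta)$. Besides the right half disc $H$ we consider
\[
B^+=B\cap\{y>0\},\qquad \Sigma=B^+\cap H .
\]
The boundary of the quarter $\Sigma$ is made up of the {\it horizontal radius}, the {\it arc} and the {\it vertical radius}, which are always meant without their endpoints. The {\it nodal zones} of a function $\zeta$ in an open set are the connected components of $\{\zeta\neq0\}$ in that set.

For linear equations $-\Delta\zeta=c\,\zeta$ with bounded $c$ we shall freely use the strong maximum principle, the Hopf Lemma and unique continuation, both from an open set and from Cauchy data on a segment or on a circular arc.

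Since $f'$ is locally H\"older continuous, the solutions to \eqref{LE} belong to $C^3(\overline B)$. The Morse index of a solution $u$ is the maximal dimension of a subspace of $H^1_0(B)$ on which
\[
\mathcal Q_u(\varphi)=\int_B\left(|\nabla\varphi|^2-f'(u)\varphi^2\right)
\]
is negative definite. The energy of $u$ is $\left(\frac12-\frac1q\right)\int_B|u|^q$. We shall use the following known facts, see \cite{BW}, \cite{BWW}, \cite{AP}.

\begin{proposition}\label{prop:known}
Let $u$ be a least energy nodal solution to \eqref{LE}. Then $u$ minimizes $\int_B|\varphi|^q$ among the functions $\varphi\in H^1_0(B)$ with $\varphi^\pm\neq0$ and $\int_B|\nabla\varphi^\pm|^2=\int_B|\varphi^\pm|^q$. Its Morse index is $2$ and it is not radial. Up to a rotation, $u$ is even w.r.t.~$y$ and $u_\theta\le0$ in $B^+$.
\end{proposition}

Hereafter this rotation is understood. As $u_\theta$ is a nontrivial solution to \eqref{linearized}, the strong maximum principle and the Hopf Lemma give
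\begin{equation}\label{monot}
u_\theta<0 \ \text{ in } B^+,\qquad g'<0 \ \text{ in } (0,\pi),\quad\text{ where } g(\theta):=-u_r(1,\theta).
\end{equation}

\subsection{The energy level of the half disc}

For a bounded open set $\Omega$ we define
\[
\sigma(\Omega)=\left(\inf_{\varphi\in H^1_0(\Omega)\setminus\{0\}}\frac{\|\nabla\varphi\|_2^2}{\|\varphi\|_q^2}\right)^{\gamma}.
\]
If $\varphi\in H^1_0(\Omega)\setminus\{0\}$ and $\int|\nabla\varphi|^2=\int|\varphi|^q$, then $\int|\varphi|^q\ge\sigma(\Omega)$, with equality for the least energy positive solutions in $\Omega$. Schwarz symmetrization and scaling give the Faber--Krahn inequality
\begin{equation}\label{FK}
\sigma(\Omega)\ge\left(\frac{\pi}{|\Omega|}\right)^{k}\sigma(B).
\end{equation}
Testing Proposition \ref{prop:known} with the odd extension of a least energy positive solution in $H$, we get
\begin{equation}\label{level}
\int_B|u|^q\le2\sigma(H).
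\end{equation}
We estimate the right-hand side by conformal transplantation, as in \cite{PS}.

\begin{lemma}\label{lem:half}
For every $p>1$ we have $\sigma(H)\le\left(\frac{25}{9}\right)^{k}\sigma(B)$.
\end{lemma}

\begin{proof}
In complex notation let $\Phi$ map $B$ conformally onto $H$, with $\Phi(0)=a\in(0,1)$. By reflection, the Green function of $H$ with pole $a$ is, up to the factor $2\pi$,
\[
-\log|\Phi^{-1}(z)|=\log\left|\frac{1-az}{z-a}\right|-\log\left|\frac{1+az}{z+a}\right| .
\]
Letting $z\to a$ yields $|\Phi'(0)|=2a(1-a^2)/(1+a^2)$, which equals $3/5$ for $a=1/2$.

Let $W$ be a radial minimizer for $\sigma(B)$. The function $W\circ\Phi^{-1}\in H^1_0(H)$ has the same Dirichlet integral as $W$. Since $|\Phi'|^2$ is subharmonic and $W$ is radial,
\[
\int_H|W\circ\Phi^{-1}|^q=\int_B|W|^q|\Phi'|^2\ge\frac{9}{25}\int_B|W|^q .
\]
The claim follows because $2\gamma/q=k$.
\end{proof}

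\subsection{Two lemmas on nodal zones}

The first lemma will force certain nodal zones to reach the straight sides of a sector.

\begin{lemma}\label{lem:touch}
Let $S=\{0<r<1,\ \tau<\theta<\pi\}$ with $\tau\in[0,\pi)$, and $c\in L^\infty(B)$. Let $\zeta,\psi\in C^2(\overline B)$ vanish on $\partial B$, with $-\Delta\zeta=c\,\zeta$ in $B$ and $\psi>0$ in $S$. If $D\neq S$ is a connected component of $\{\zeta>0\}\cap S$ and $\zeta=0$ on $\partial D$, then
\[
\int_D\zeta\,(\Delta\psi+c\,\psi)>0 .
\]
\end{lemma}

\begin{proof}
Let $\zeta_D\in H^1_0(B)$ be equal to $\zeta$ in $D$ and to $0$ elsewhere. Applying Kato's inequality to $(\zeta_D-\e)^+$ and letting $\e\to0$, we see that $\mu:=\Delta\zeta_D+c\,\zeta_D$ is a nonnegative Radon measure in $B$. We test it with $(\psi-\e)^+$, which has compact support in $B$, and let $\e\to0$. As $\psi>0$ in $D$, we obtain
\[
\int_B\psi^+d\mu=-\int_D\nabla\zeta\cdot\nabla\psi+\int_Dc\,\zeta\psi=\int_D\zeta\,(\Delta\psi+c\,\psi).
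\]
If this quantity vanishes then $\mu(S)=0$. So $\zeta_D$ is a nontrivial nonnegative solution in $S$, hence it is positive there, against $D\ne S$.
\end{proof}

Next let $\zeta\in C^1(\overline\Sigma)$ vanish on the arc, and set $d(\theta)=-\zeta_r(1,\theta)$. We say that a point of the arc or of the two radii is {\it positive} if either $\zeta>0$ there, or $\zeta$ vanishes on $\partial\Sigma$ near that point and its inner normal derivative is positive. {\it Negative} points are defined in the same way. Near a positive (negative) point $\zeta$ is positive (negative) in $\Sigma$.

\begin{lemma}\label{lem:signs}
Assume that $\zeta$ has at most two nodal zones in $\Sigma$, and that both the arc and the horizontal radius contain positive and negative points. Then, up to replacing $\zeta$ by $-\zeta$, the following holds.
\begin{enumerate}[\rm (i)]
\item There is $\theta_1\in(0,\pi/2)$ such that $d\le0$ in $(0,\theta_1)$ and $d\ge0$ in $(\theta_1,\pi/2)$.
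\item The vertical radius has no negative points.
\item Assume in addition that $\zeta$ is even in both variables and solves $-\Delta\zeta=c\,\zeta$ in $B$ with $c$ bounded. Let $\Gamma$ be a simple curve which joins $(-\rho,0)$ to $(\rho,0)$ through $B^+$, where $0<\rho<1$, and let $R$ be the open region enclosed by $\Gamma$ and the $x$ axis. If $\zeta>0$ on $\Gamma$, endpoints included, then $\zeta>0$ on $\overline R$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sets $\{\zeta>0\}\cap\Sigma$ and $\{\zeta<0\}\cap\Sigma$ are connected. So, by the Jordan curve theorem, we cannot meet four points with signs $+,-,+,-$ when running along $\partial\Sigma$. Choose the sign of $\zeta$ in such a way that there are $0<x'<x''<1$ with $(x',0)$ positive and $(x'',0)$ negative. Running counterclockwise, after $(x'',0)$ no positive point can be followed by a negative one. Since the arc contains points of both signs, (i) and (ii) follow.

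Coming to (iii), every component of $\{\zeta<0\}\cap B^+$ contains $\{\zeta<0\}\cap\Sigma$ or its mirror image, so its closure meets $\partial B$. As it cannot cross $\Gamma$, it does not meet $R$. Hence $\zeta\ge0$ on $\overline R$. We conclude by the strong maximum principle in the region enclosed by $\Gamma$ and its reflection across the $x$ axis.
\end{proof}

\section{Oddness}\label{S:odd}

In this section $u$ is a least energy nodal solution, and
\[
v(x,y)=-u(-x,y),\qquad w=u-v .
\]
In polar coordinates $v(r,\theta)=-u(r,\pi-\theta)$. So $v$ is a least energy nodal solution too, it is even w.r.t.~$y$ and $v_\theta<0$ in $B^+$. The function $w$ is even in both variables, vanishes on $\partial B$ and solves
\begin{equation}\label{eq:w}
-\Delta w=c\,w,\qquad c=\int_0^1f'(v+tw)\,dt .
\end{equation}
We have to prove that $w$ is identically zero. {\it Throughout the section we assume by contradiction that $w\not\equiv0$.}

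We set $\tilde g(\theta)=-v_r(1,\theta)=-g(\pi-\theta)$ and $d=g-\tilde g=-w_r(1,\cdot)$. By \eqref{monot}
\begin{equation}\label{sum}
g+\tilde g>0\quad\text{ in } (0,\pi/2).
\end{equation}
Multiplying \eqref{LE} by $u_x$ and integrating gives $\int_0^\pi g^2\cos\theta\,d\theta=0$, that is
\begin{equation}\label{transl}
\int_0^{\pi/2}(g+\tilde g)\,d\,\cos\theta\,d\theta=0 .
\end{equation}
By unique continuation $d$ is not identically zero in $(0,\pi/2)$. Therefore
\begin{equation}\label{d-sign}
d \ \text{ takes both signs in } (0,\pi/2).
\end{equation}

\subsection{Counting the nodal zones}

\begin{proposition}\label{prop:count}
The function $w$ has at most two nodal zones in $\Sigma$.
\end{proposition}

We shall use that different nodal zones of $w$ in $\Sigma$ lie in nodal zones of $w$ in $B$ which are not mapped one onto the other by the reflections across the axes. Indeed any path in $\{w\ne0\}$ can be folded into $\overline\Sigma$ by $(x,y)\mapsto(|x|,|y|)$, and then pushed inside $\Sigma$. Also, for every nodal zone $D$ of $w$ in $B$, the restriction of $w$ belongs to $H^1_0(D)$ and
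\begin{equation}\label{zone}
\int_D|\nabla w|^2=\int_Dc\,w^2 .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:count} for $p>2$]
Now $f'$ is strictly convex, so $c<\frac12\left(f'(u)+f'(v)\right)$ wherever $w\neq0$. If $w$ has three nodal zones in $\Sigma$, we restrict $w$ to each of them and extend evenly in both variables. This gives $w_1,w_2,w_3\in H^1_0(B)$, which are nonzero on disjoint open sets. Since $f'(v)(x,y)=f'(u)(-x,y)$, by \eqref{zone} we have
\[
\mathcal Q_u(w_i)=\int_B\left(c-\frac{f'(u)+f'(v)}{2}\right)w_i^2<0,\qquad i=1,2,3 .
\]
So the Morse index of $u$ is at least $3$, against Proposition \ref{prop:known}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:count} for $1<p\le2$]
Here $k\ge2$ and $\gamma\ge3$. For each nodal zone $D$ of $w$ in $B$ we set
\[
\varrho(D)=\left(\frac{\int_D|\nabla w|^2}{\|w\|^2_{L^q(D)}}\right)^{\gamma}\ge\sigma(D).
\]
We assume that $w$ has at least three nodal zones in $\Sigma$, and we estimate $\sum_D\varrho(D)$ from both sides.

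\medskip
{\it Step 1: the upper bound.}
As $\frac1\gamma+\frac2q=1$, \eqref{zone} and the H\"older inequality give $\varrho(D)\le\int_Dc^\gamma$. Next $(p-1)\gamma=q$, so by convexity
\[
c^\gamma\le p^\gamma\int_0^1|v+tw|^q\,dt\le p^\gamma\,\frac{|u|^q+|v|^q}{2}.
\]
Moreover $\log p^\gamma=\gamma\log\frac{\gamma+1}{\gamma-1}=2\sum_{j\ge0}\frac{\gamma^{-2j}}{2j+1}$ is decreasing in $\gamma$, so that $p^\gamma\le8$. Using \eqref{level} and Lemma \ref{lem:half} we end up with
\begin{equation}\label{upper}
\sum_D\varrho(D)\le8\int_B|u|^q\le16\left(\frac{25}{9}\right)^k\sigma(B).
\end{equation}

\medskip
{\it Step 2: central zones.}
We call {\it central} a set which is invariant under $(x,y)\mapsto(-x,-y)$. The nodal zones which are not central come in pairs $D,-D$. A central connected open set either contains the origin, or contains a closed curve with odd winding number around it. In the latter case it contains a Jordan curve which surrounds the origin.

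We claim that any two central zones can be labelled $D_0$, $D_1$ in such a way that
\begin{equation}\label{nested}
\begin{array}{l}
D_0 \text{ lies inside a Jordan curve contained in } D_1, \\
\text{some connected set disjoint from } D_1 \text{ contains } D_0 \text{ and the origin.}
\end{array}
\end{equation}
This is clear if one of them, to be called $D_0$, contains the origin. Otherwise take Jordan curves $J_i\subset D_i$ surrounding the origin. They are disjoint, hence nested, say with $J_0$ inside $J_1$. By connectedness $D_0$ is inside $J_1$ and $D_1$ is outside $J_0$. So the union of $D_0$ with the inside of $J_0$ is the required connected set.

In particular the closure of at most one central zone meets $\partial B$. By \eqref{d-sign} two zones have this property, so there is a pair of non-central zones $A,-A$.

\medskip
{\it Step 3: if $D_0$, $D_1$ satisfy \eqref{nested} and $|D_0|\ge|D_1|/8$, then}
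\begin{equation}\label{two-discs}
\varrho(D_1)\ge2\left(\frac{2\pi}{|D_1|}\right)^k\sigma(B).
\end{equation}
Let $t>0$ be a regular value of $|w|$, which holds for a.e.~$t$ by Sard's theorem, and let $E=\{|w|>t\}\cap D_1$. We check that the perimeter of $E$ satisfies
\begin{equation}\label{perimeter}
P(E)\ge\sqrt{8\pi|E|}.
\end{equation}
If no component of $E$ is central, then $E=E'\cup(-E')$, where $E'$ and $-E'$ have disjoint closures. So \eqref{perimeter} is the isoperimetric inequality for $E'$.

Otherwise $E$ contains a Jordan curve surrounding the origin, and the component $K$ of $\R^2\setminus E$ which contains the origin is bounded. By \eqref{nested} it contains $D_0$, so $|K|\ge|E|/8$. The boundary of $E$ is the disjoint union of $\partial K$ and $\partial(E\cup K)$. Hence
\[
P(E)\ge\sqrt{4\pi|K|}+\sqrt{4\pi(|E|+|K|)}\ge\sqrt{4\pi|E|}\left(\frac{1}{\sqrt8}+\frac{3}{\sqrt8}\right)=\sqrt{8\pi|E|}.
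\]

Now let $w^\sharp$ be the radially decreasing function on the disc of area $|D_1|/2$ whose distribution function is one half of that of $|w|$ in $D_1$. The coarea formula and \eqref{perimeter} give, as in the proof of the P\'olya--Szeg\H{o} inequality,
\[
\int_{D_1}|\nabla w|^2\ge2\int|\nabla w^\sharp|^2,\qquad \int_{D_1}|w|^q=2\int(w^\sharp)^q .
\]
Since $\gamma(1-2/q)=1$, \eqref{two-discs} follows from \eqref{FK}.

\medskip
{\it Step 4: there are $a_1,\dots,a_5>0$ with $a_1+\dots+a_5\le\pi$ such that}
\begin{equation}\label{five}
\sum_D\varrho(D)\ge\sigma(B)\sum_{i=1}^5\left(\frac{\pi}{a_i}\right)^k .
\end{equation}
Assume first that there is at most one central zone. Among the three zones in $\Sigma$ at least two give rise to different pairs of non-central zones, so $w$ has at least five nodal zones in $B$. We take their areas as $a_i$ and use \eqref{FK}.

Otherwise we have $D_0,D_1,A,-A$ as in Step 2, and we take $a_4=a_5=|A|$. If $|D_0|\ge|D_1|/8$ we choose $a_1=|D_0|$, $a_2=a_3=|D_1|/2$, and use \eqref{FK} and \eqref{two-discs}. If $|D_0|<|D_1|/8$ we choose $a_1=a_2=a_3=3|D_0|$. Then $a_1+a_2+a_3\le|D_0|+|D_1|$, and $\varrho(D_0)\ge3(\pi/a_1)^k\sigma(B)$ by \eqref{FK}, because $3^k\ge3$.

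\medskip
{\it Step 5: conclusion.}
By Jensen's inequality the right-hand side of \eqref{five} is at least $5^{k+1}\sigma(B)$. Comparing with \eqref{upper} gives $(9/5)^k\le16/5$. This is false, since $(9/5)^k\ge81/25>16/5$.
\end{proof}

\subsection{The position of the nodal line}

For $\tau\in[0,\pi)$ we introduce the rotated solution $v_\tau(r,\theta)=v(r,\theta-\tau)$, the difference $w_\tau=u-v_\tau$ and the sector
\[
S_\tau=\{0<r<1,\ \tau<\theta<\pi\}.
\]
In particular $w_0=w$ and $S_0=B^+$. Both $u$ and $v_\tau$ are strictly decreasing w.r.t.~$\theta$ in $S_\tau$.

\begin{lemma}\label{lem:sides}
Let $D\ne S_\tau$ be a nodal zone of $w_\tau$ in $S_\tau$. Then $w_\tau\ne0$ at some point of $\partial D$, which necessarily lies on the straight sides of $S_\tau$.
\end{lemma}

\begin{proof}
We have $-\Delta w_\tau=c_\tau w_\tau$, where $c_\tau$ is bounded and $c_\tau w_\tau=f(u)-f(v_\tau)$. The function $\psi=-\frac12\partial_\theta(u+v_\tau)$ vanishes on $\partial B$, is positive in $S_\tau$ and satisfies $\Delta\psi=\frac12\partial_\theta\left(f(u)+f(v_\tau)\right)$. A direct computation gives
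\[
w_\tau(\Delta\psi+c_\tau\psi)=-\partial_\theta G,\qquad G=F(u)-F(v_\tau)-\frac{f(u)+f(v_\tau)}{2}\,w_\tau .
\]
If $w_\tau=0$ on $\partial D$, then also $G=0$ on $\partial D$. Integrating first in $\theta$ we get $\int_Dw_\tau(\Delta\psi+c_\tau\psi)=0$, which contradicts Lemma \ref{lem:touch} applied to $\zeta=\pm w_\tau$.
\end{proof}

By \eqref{d-sign} $w$ changes sign in $B^+$. So Lemma \ref{lem:sides} with $\tau=0$, together with the evenness of $w$, shows that $w$ takes both signs on the horizontal radius. Thanks to Proposition \ref{prop:count} we may then apply Lemma \ref{lem:signs} to $w$. Changing the sign of $w$ amounts to exchanging $u$ and $v$, so {\it we assume from now on that {\rm(i)--(iii)} hold for $\zeta=w$.} As $w=2u$ on the vertical radius, (ii) and \eqref{monot} yield
\begin{equation}\label{half}
u\ge0\quad\text{ in } \overline H .
\end{equation}
Next we see that the positive zone of $u$ is star-shaped.

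\begin{proposition}\label{prop:star}
We have $u_r\le0$ at every point of $B^+$ where $u$ vanishes.
\end{proposition}

\begin{proof}
If not, there are $\theta_0\in(0,\pi)$ and $0<r_1<r_2<1$ such that
\[
u(r_1,\theta_0)<0<u(r_2,\theta_0),
\]
and $\theta_0>\pi/2$ by \eqref{half}. We choose $\tau=2\theta_0-\pi$, so that
\[
w_\tau(r,\theta)=u(r,\theta)+u(r,2\theta_0-\theta).
\]
Thus $w_\tau$ is symmetric with respect to the ray $\theta=\theta_0$, which bisects $S_\tau$. It is negative at $P_1=(r_1,\theta_0)$ and positive at $P_2=(r_2,\theta_0)$.

\medskip
{\it Step 1: construction of a barrier.}
Let $D$ be the nodal zone of $w_\tau$ in $S_\tau$ which contains $P_2$. It is symmetric with respect to the bisector, and $D\neq S_\tau$. By Lemma \ref{lem:sides} and by continuity there is $\rho\in(0,1)$ such that the points of polar coordinates $(\rho,\tau)$ and $(\rho,\pi)$ belong to $\partial D$ and $w_\tau>0$ there.

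We join $P_2$ to the point $(\rho,\pi)$ by a path in $D$, fold it across the bisector, push it off the bisector and remove its loops. Adding its mirror image, we get a simple curve $\Gamma_0$ from $(\rho,\tau)$ to $(\rho,\pi)$. It runs in $S_\tau$, it meets the bisector only at $P_2$, and $w_\tau>0$ on it. We set
\[
\Gamma=\Gamma_0\cup\{r=\rho,\ 0\le\theta\le\tau\},
\]
and call $R$ the region enclosed by $\Gamma$ and the $x$ axis. The bisector does not meet $\Gamma$ between the origin and $P_1$, so $P_1\in R$.

For $0\le s\le\tau$ we define, on the closure of $B^+$,
\[
V_s(r,\theta)=v\left(r,(\theta-s)^+\right).
\]
These functions are continuous, of class $C^1$ w.r.t.~$\theta$, and nondecreasing w.r.t.~$s$. Moreover $V_0=v$, and $V_\tau=v_\tau$ on $\overline{S_\tau}$. We have $u>V_\tau$ on $\Gamma_0$, and the same holds on the remaining part of $\Gamma$, where
\[
u(\rho,\theta)\ge u(\rho,\tau)>v(\rho,0)=V_\tau(\rho,\theta).
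\]
So $u>V_s$ on $\Gamma$ for every $s\in[0,\tau]$. In particular $w>0$ on $\Gamma$, and Lemma \ref{lem:signs} (iii) gives
\begin{equation}\label{w-pos}
u-V_0=w>0\quad\text{ on } \overline R .
\end{equation}

\medskip
{\it Step 2: sliding.}
Since $u-V_\tau<0$ at $P_1$, there is $s\in(0,\tau)$ such that the minimum of $u-V_s$ on $\overline R$ is zero. Let $P=(r,\theta)\notin\Gamma$ be a point where it is attained. We exclude all the possible locations of $P$.

If $r=0$ or $\theta=0$, then $u-V_s=w>0$ at $P$ by \eqref{w-pos}.

If $0<r<\rho$ and $\theta=\pi$, then $\partial_\theta(u-V_s)(P)=-v_\theta(r,\pi-s)>0$. So $u-V_s$ would be negative at some nearby points of $R$.

If $P\in R$ and $\theta\le s$, then $\partial_\theta(u-V_s)(P)=u_\theta(P)<0$, which is not possible at an interior minimum.

If $P\in R$ and $\theta>s$, then $u-V_s=w_s$ near $P$. The strong maximum principle and unique continuation give $w_s\equiv0$ in $B$. But $\partial_\theta w_s=u_\theta<0$ on the ray $\theta=s$.
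\end{proof}

\subsection{Proof of the symmetry result}

We set $M_\pm=\int_B(u^\pm)^q$. The next lemma is the Pohozaev identity on the two nodal zones of $u$. We prove it in polar coordinates, so that no regularity of the nodal line is needed at the $x$ axis or at $\partial B$.

\begin{lemma}\label{lem:poho}
We have $\displaystyle\frac{M_+-M_-}{q}\ge\frac12\int_0^\pi g\,|g|\,d\theta$.
\end{lemma}

\begin{proof}
The equation in \eqref{LE} implies
\begin{equation}\label{local-poho}
\partial_rT+\partial_\theta(u_ru_\theta)=2rF(u),\qquad T:=\frac{r^2u_r^2-u_\theta^2}{2}+r^2F(u).
\end{equation}
Let $I=\{r\in(0,1):u(r,\pi)<0\}$. By \eqref{monot} and \eqref{half}, for $r\in I$ the function $u(r,\cdot)$ has exactly one zero $\alpha(r)\in[\pi/2,\pi)$ in $[0,\pi]$. The map $\alpha$ is $C^1$, and
\[
\alpha'=-u_r/u_\theta\le0
\]
by Proposition \ref{prop:star}. Hence $\alpha$ stays away from $\pi$ as $r$ increases, so $I=(r_*,1)$ for some $r_*\in[0,1)$. For $0<r\le r_*$ we have $u(r,\cdot)>0$ in $[0,\pi)$.

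We consider
\[
\mathcal P(r)=\int_0^\pi\sgn(u)\,T\,d\theta,\qquad \mathcal F(r)=2r\int_0^\pi\sgn(u)F(u)\,d\theta .
\]
By dominated convergence $\mathcal P$ is continuous in $(0,1)$, it vanishes as $r\to0$ and it tends to $\frac12\int_0^\pi g|g|\,d\theta$ as $r\to1$. If $r<r_*$, then \eqref{local-poho} gives $\mathcal P'=\mathcal F$. If $r>r_*$ we get instead
\[
\mathcal P'-\mathcal F=\big[2\alpha'T-2u_ru_\theta\big]_{\theta=\alpha(r)}=\alpha'\left(1+r^2\alpha'^2\right)u_\theta^2(r,\alpha(r))\le0 .
\]
The claim follows by integration, because $\int_0^1\mathcal F\,dr=(M_+-M_-)/q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:odd}]
We are still assuming that $w\not\equiv0$. By \eqref{half} $g\ge0$ in $(0,\pi/2)$. Using \eqref{transl} we compute
\begin{align*}
\int_0^\pi g|g|\,d\theta&=\int_0^{\pi/2}\left(g^2-\tilde g|\tilde g|\right)d\theta\ge\int_0^{\pi/2}(g+\tilde g)\,d\,d\theta\\
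&=\int_0^{\pi/2}(g+\tilde g)\,d\left(1-\frac{\cos\theta}{\cos\theta_1}\right)d\theta>0 ,
\end{align*}
where the last inequality comes from \eqref{sum} and Lemma \ref{lem:signs} (i). So Lemma \ref{lem:poho} gives $M_+>M_-$.

On the other hand, by \eqref{half}, $u^-$ belongs to $H^1_0(-H)$, and $\int|\nabla u^-|^2=M_-$. Therefore $M_-\ge\sigma(H)$, and \eqref{level} yields
\[
M_+\le2\sigma(H)-M_-\le M_- .
\]
This contradiction proves that $w\equiv0$, i.e.~$u$ is odd w.r.t.~$x$. By \eqref{monot} it is positive in $H$. Finally $\int_Hu^q\le\sigma(H)$ by \eqref{level}, so $u$ is a least energy positive solution in $H$.
\end{proof}

\section{Uniqueness and nondegeneracy}\label{S:nondeg}

Now $u$ is odd w.r.t.~$x$, even w.r.t.~$y$ and positive in $H$. In particular $g>0$ in $(0,\pi/2)$ and $u_x>0$ on the vertical radius. The linearized equation $-\Delta\varphi=f'(u)\varphi$ is solved by
\[
u_x,\qquad z:=xu_x+yu_y+ku,\qquad \psi:=-u_\theta .
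\]
The functions $u_x$ and $z$ are even w.r.t.~$y$, and on the arc $u_x=-g\cos\theta$, $z=-g$. With respect to $x$, $u_x$ and $\psi$ are even and $z$ is odd.

\begin{proof}[Proof of Theorem \ref{teo:nondeg}]
It is proved in \cite{BCDT} that, for every $p>1$ and every bounded convex domain $\Omega\subset\R^2$, the Dirichlet problem for $-\Delta U=U^p$ has exactly one positive solution. Taking $\Omega=H$, uniqueness follows from Theorem \ref{teo:odd}.

Let $\varphi$ solve \eqref{linearized}. As $f'(u)$ is even in both variables, we can split $\varphi$ according to its parity in each of them. The part which is odd w.r.t.~$y$ is a Dirichlet eigenfunction of $-\Delta-f'(u)$ in $B^+$ with eigenvalue zero. The same holds for $\psi$, which is positive in $B^+$. So this eigenvalue is the first one, it is simple, and the odd part is a multiple of $\psi$.

It remains to show that there is no solution $\varphi\not\equiv0$ which is even w.r.t.~$y$ and either even or odd w.r.t.~$x$. We assume that there is one, and now write $d=-\varphi_r(1,\cdot)$.

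\medskip
{\it Step 1: $\varphi$ has at most two nodal zones in $\Sigma$.}
The first eigenfunction of $-\Delta-f'(u)$ in $B$ is even in both variables, while $u$ is odd w.r.t.~$x$ and $\mathcal Q_u(u)<0$. Since the Morse index is $2$, in the symmetry class of $\varphi$ there is exactly one negative eigenvalue, with eigenfunction $\chi$.

Suppose that $\varphi$ has three nodal zones in $\Sigma$. Restricting $\varphi$ to two of them and extending by symmetry, we obtain a two-dimensional space on which $\mathcal Q_u$ vanishes. A nonzero element of this space which is orthogonal to $\chi$ minimizes $\mathcal Q_u$ among the functions of the class orthogonal to $\chi$. So it solves \eqref{linearized}. But it vanishes on the third zone, against unique continuation.

\medskip
{\it Step 2: the sign of $\varphi$.}
We apply Green's formula in $\Sigma$ to $\varphi$ and $u_x$ if $\varphi$ is even w.r.t.~$x$, to $\varphi$ and $z$ if it is odd. The contributions of the two radii vanish by symmetry, and we get respectively
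\begin{equation}\label{orth}
\int_0^{\pi/2}g\,d\,\cos\theta\,d\theta=0,\qquad\text{ or }\qquad\int_0^{\pi/2}g\,d\,d\theta=0 .
\end{equation}
In both cases $d$ changes sign in $(0,\pi/2)$. As $\Delta\psi+f'(u)\psi=0$, Lemma \ref{lem:touch} shows that every nodal zone of $\varphi$ in $B^+$ has a boundary point on the $x$ axis where $\varphi\ne0$. By symmetry $\varphi$ takes both signs on the horizontal radius. So we may assume that the conclusions of Lemma \ref{lem:signs} hold for $\zeta=\varphi$.

\medskip
{\it Step 3: $\varphi$ is not odd w.r.t.~$x$.}
This is the argument of \cite{Lin}. If $\varphi$ is odd, Green's formula for $\varphi$ and $u_x$ in $\Sigma$, \eqref{orth} and Lemma \ref{lem:signs} (i) give
\[
\int_0^1(u_x\varphi_x)(0,y)\,dy=\int_0^{\pi/2}g\,d\,\cos\theta\,d\theta=\int_0^{\pi/2}g\,d\,(\cos\theta-\cos\theta_1)\,d\theta<0 .
\]
But $\varphi_x\ge0$ on the vertical radius by Lemma \ref{lem:signs} (ii).

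\medskip
{\it Step 4: if $\varphi$ is even w.r.t.~$x$, then $h(y):=\varphi(0,y)/\psi(0,y)$ is nonnegative and nonincreasing in $(0,1)$.}
The sign of $h$ is given by Lemma \ref{lem:signs} (ii). Assume that $h(y_1)<t<h(y_2)$ for some $y_1<y_2$ and $t>0$. The function $\zeta=\varphi-t\psi$ solves \eqref{linearized} and is even w.r.t.~$x$. By Lemma \ref{lem:touch} its nodal zone in $B^+$ which contains $(0,y_2)$ has a boundary point on the $x$ axis where $\zeta>0$.

As in the proof of Proposition \ref{prop:star}, we find a simple curve $\Gamma$ from $(-\rho,0)$ to $(\rho,0)$ on which $\zeta>0$, and which meets the $y$ axis only at $(0,y_2)$. The region $R$ enclosed by $\Gamma$ contains $(0,y_1)$. We have $\varphi>0$ on $\Gamma$, hence on $\overline R$ by Lemma \ref{lem:signs} (iii). The ratio $\psi/\varphi$ solves $\operatorname{div}\left(\varphi^2\nabla(\psi/\varphi)\right)=0$ in $R$, it is less than $1/t$ on $\Gamma$ and it vanishes on the $x$ axis. By the maximum principle $\psi/\varphi\le1/t$ in $R$, which contradicts $h(y_1)<t$.

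\medskip
{\it Step 5: conclusion.}
Let $\varphi$ be even w.r.t.~$x$. Green's formula for $\varphi$ and $z$ in $\Sigma$ reads
\begin{equation}\label{last}
\int_0^{\pi/2}g\,d\,d\theta+\int_0^1(\varphi z_x)(0,y)\,dy=0 .
\end{equation}
By \eqref{orth} the first integral equals $\int_0^{\pi/2}g\,d\,(1-\cos\theta/\cos\theta_1)\,d\theta$, which is positive. On the vertical radius $\psi=yu_x$ and $z_x=(k+1)u_x+yu_{xy}$, so that
\[
\varphi z_x=k\,h\,y\,u_x^2+h\,\psi\,\psi_y .
\]
Since $h\psi^2=\varphi\psi$ vanishes at $y=0$ and at $y=1$, an integration by parts and Step 4 yield
\[
\int_0^1\varphi z_x\,dy=k\int_0^1h\,y\,u_x^2\,dy-\frac12\int_0^1h'\psi^2\,dy\ge0 .
\]
This contradicts \eqref{last} and ends the proof.
\end{proof}

\end{document}
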